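\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}

\title{Isoparametric polynomials, odd cycles and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40; 14P99; 15A63.}
\keywords{Isoparametric polynomial, sum of squares, focal submanifold, Clifford system.}

\begin{document}

\begin{abstract}
Every isoparametric polynomial gives rise to nonnegative forms that define its focal submanifolds. Ge and Tang classified those forms that are sums of squares. We give a short proof of the classification, based on a sign rule along normal circles. We also correct one entry: for six principal curvatures, exactly one of the two sextics is a sum of squares, whereas neither was claimed to be. The same rule answers Solomon's question on quadratic focal submanifolds.
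\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A real form is \emph{psd} if it takes no negative value, and \emph{sos} if it is a sum of squares of real forms. Hilbert \cite{Hil} discovered that the first property does not imply the second. Artin \cite{Ar}, solving Hilbert's 17th problem, showed that the gap closes once squares of rational functions are allowed. For a particular psd form it can still be hard to decide whether denominators are needed; see the survey \cite{Rez}.

Isoparametric hypersurfaces in spheres supply a natural family of test cases. By M\"unzner \cite{Mun}, such a hypersurface in $\mathbb{S}^{n-1}$ has $g\in\{1,2,3,4,6\}$ distinct principal curvatures, with alternating multiplicities $m_+,m_-$. It lies in a level set of an \emph{isoparametric polynomial}, a form $F$ of degree $g$ on $\R^n$ that solves the Cartan-M\"unzner equation
\begin{equation}\label{CM}
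|\nabla F|^2=g^2|x|^{2g-2},\qquad \Delta F=\tfrac{g^2}{2}(m_--m_+)|x|^{g-2}.
\end{equation}
On the sphere $F$ has range $[-1,1]$, and $M_\pm:=F^{-1}(\pm1)\cap\mathbb{S}^{n-1}$ are the \emph{focal submanifolds}. Hence the forms
\begin{equation}\label{forms}
H_F:=|x|^{2g}-F^2,\qquad G_F^\pm:=|x|^g\pm F\quad(g\text{ even})
\end{equation}
are psd. Ge and Tang \cite{GT} took up the problem of deciding which are sos.

The answer is phrased in terms of the classification of isoparametric hypersurfaces (\cite{CCJ,Im,Chi} for $g=4$, and \cite{DN,Miy,QT} for $g=6$; see also \cite{CR}). For even $g$, up to sign and an orthogonal change of variables, $F$ is in the following list. We always take the sign shown here.

For $g=2$, $F(u,v)=|u|^2-|v|^2$ on $\R^k\oplus\R^{n-k}$.

For $g=4$, there are two exceptional polynomials
\begin{equation}\label{exc}
F(X)=|X|^4-2|X\wedge X|^2,\qquad X\in\Lambda^2\R^5\ \text{ or }\ \Lambda^2\mathbb{C}^5,
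\end{equation}
with $(m_+,m_-)=(2,2)$ and $(5,4)$ (cf.\ \cite{So}). The rest are of \emph{OT-FKM type} \cite{OT,FKM}:
\begin{equation}\label{FKM}
F(x)=|x|^4-2\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle^2,\qquad x\in\R^{2l}.
\end{equation}
Here $P_0,\dots,P_m$ is a \emph{Clifford system}, that is, a family of anticommuting symmetric involutions, and both entries of $(m_+,m_-)=(m,l-m-1)$ are positive. If $4$ divides $m$, the system is \emph{definite} when $P_0\cdots P_m=\pm I$ and \emph{indefinite} otherwise. We mark these cases by superscripts $D$ and $I$.

For $g=6$, there are two homogeneous families, with $m_+=m_-=1$ and $2$. We check in Section \ref{sec-g6} that their polynomials are the restrictions of
\begin{equation}\label{sextic}
F(X)=|X|^6-3|X\wedge X\wedge X|^2,\qquad X\in\Lambda^2\R^7=\mathfrak{so}(7),
\end{equation}
to an $8$-dimensional subspace of $\mathfrak g_2\subset\mathfrak{so}(7)$ and to $\mathfrak g_2$ itself.

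\begin{thm}\label{main}
Let $F$ be an isoparametric polynomial, normalized as above if $g$ is even.
\begin{enumerate}
\item $H_F$ is sos. For even $g$, so is $G_F^-$.
\item For even $g$, $G_F^+$ is sos if and only if $g=2$, or $F$ is of OT-FKM type and $(m_+,m_-)$ is one of
\begin{equation}\label{list}
(1,k),\quad(2,2k-1),\quad(3,4),\quad(4,3)^I,\quad(5,2),\quad(6,1)\qquad(k\geq1).
\end{equation}
\item If $F$ is one of \eqref{exc}, or is of definite OT-FKM type, or has degree $6$, then no nonzero form of degree $g/2$ vanishes on $M_-$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{The forms \eqref{forms}; the starred entry differs from \cite{GT}}\label{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$g$ & $1,3$ & $2$ & $4$, list \eqref{list} & $4$, all others & $6$\\
\hline
$G_F^+$ & -- & sos & sos & non-sos & non-sos\\
\hline
$G_F^-$ & -- & sos & sos & sos & sos$^{*}$\\
\hline
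$H_F$ & sos & sos & sos & sos & sos\\
\hline
\end{tabular}
\end{table}

Theorem \ref{main}, summarized in Table \ref{table}, is the classification of \cite{GT} with one necessary change. For $g=6$, \cite[Theorem 5.1]{GT} asserts that both $G_F^+$ and $G_F^-$ are non-sos. \emph{One half of that assertion is false}, as \eqref{sextic} shows. In Subsection \ref{subsec-corr} we exhibit the sum of squares in the coordinates used there. Part (3) for $m_+=m_-=2$, $g=6$ is the true half of a conjecture made at the end of \cite[Section 5]{GT}.

Most of the quartic sos cases go back to Solomon \cite{So}, and the difficulty lies in the non-sos cases. In \cite{GT}, the polynomials \eqref{exc} are handled by eliminating coefficients on a series of coordinate subspaces. The OT-FKM type is divided into four cases and studied through irreducible decompositions and trace identities, with separate computations for $(7,8)$ and $(8,7)^I$. The case $g=6$ rests on a long calculation with quaternions. For the OT-FKM type, Ge, Jia and Zhao \cite{GJZ} have given a second proof by way of a semidefinite program in an $l^2\times l^2$ matrix. Their method also yields information on the ranks of sos representations, which we do not consider.

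We derive all the non-sos cases from one rule (Lemma \ref{sign}): a form of degree $g/2$ vanishing on $M_-$ takes opposite values at consecutive points of $M_+$ on a normal circle. Such a form must therefore vanish on any cycle of an odd number of these steps. A pentagon disposes of \eqref{exc} and of $(4,3)^D$. A triangle disposes of every Clifford system with $m\geq3$ and $l>8$ at once. For $g=6$ the rule is combined with the fact that the short root spaces generate $\mathfrak g_2$.

Several ingredients are borrowed. Proposition \ref{HF}, the sos formulas of Subsection \ref{subsec-sos}, and the device of discarding generators to reach $m=3$ come from \cite{So,FKM,GT}. Restriction to normal geodesics is a standard tool (cf.\ \cite{Mun,So}), and we claim no novelty for Lemma \ref{sign} itself. The pentagon of Section \ref{sec-exc} is the one underlying the Horn form \cite{CL} used in \cite{GT}, and Proposition \ref{definite} is a geometric version of the parity argument of \cite[Theorem 4.2]{GT}. The components of $X\wedge X\wedge X$ on $\mathfrak g_2$ are known in algebraic geometry as the Pfaffian cubics \cite{BM}.

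Theorem \ref{main} is proved in Sections \ref{sec-gen}--\ref{sec-g6}. In Section \ref{sec-rem} we also determine which focal submanifolds with $g=4$ are intersections of quadrics. This question was raised in \cite{So} and answered in part in \cite{GT}.

\section{General results and a sign rule}\label{sec-gen}

We begin with two facts that need no classification.

\begin{prop}[\cite{GT}]\label{HF}
$H_F$ is sos.
\end{prop}
\begin{proof}
Since $\langle\nabla F,x\rangle=gF$, equation \eqref{CM} gives
\[
g^2H_F=|\nabla F|^2|x|^2-\langle\nabla F,x\rangle^2=|\nabla F\wedge x|^2.\qedhere
\]
\end{proof}

For $g=2$ the forms $G_F^\pm$ are $2|u|^2$ and $2|v|^2$. For $g=4,6$, an sos expression of $G_F^-$ can be read off from \eqref{exc}--\eqref{sextic}. What remains is to justify \eqref{sextic} and to study $G_F^+$ for $g=4,6$.

Call an orthonormal pair $(y,z)$ \emph{normal} if
\[
F(\cos\theta\,y+\sin\theta\,z)=\cos g\theta\qquad\text{for all }\theta.
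\]
In that case $y\in M_+$, and we call the great circle through $y$ and $z$ a \emph{normal circle}. By \cite{Mun} (see also \cite[Chapter 3]{CR}), every geodesic leaving $M_+$ perpendicularly is a normal circle. So the normal circles cover the sphere.

For $g=2d$, let $\mathcal I$ be the space of forms of degree $d$ that vanish on $M_-$. If $G_F^+=\sum q_i^2$, then every $q_i$ belongs to $\mathcal I$. In particular, $G_F^+$ is non-sos whenever $\mathcal I=0$.

\begin{lem}\label{sign}
Let $q\in\mathcal I$ and let $(y,z)$ be a normal pair. Then
\begin{equation}\label{circle}
q(\cos\theta\,y+\sin\theta\,z)=q(y)\cos d\theta.
\end{equation}
In particular, $q(z)=-q(y)$ if $g=4$. Moreover, an element of $\mathcal I$ that vanishes on $M_+$ is zero.
\end{lem}
\begin{proof}
Both $q(ay+bz)$ and $\operatorname{Re}(a+\sqrt{-1}\,b)^d$ are binary forms of degree $d$. The second vanishes on $d$ distinct lines. The first vanishes on the same lines, because $\cos d\theta=0$ implies $\cos g\theta=-1$. Hence the first is a multiple of the second, and $\theta=0$ gives the factor. The last assertion follows since the normal circles cover the sphere.
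\end{proof}

\section{On the case $g=4$, $(m_+,m_-)=(2,2),(5,4)$}\label{sec-exc}

The real and the complex polynomial in \eqref{exc} can be treated together.

\begin{thm}\label{thm-exc}
For both polynomials \eqref{exc} we have $\mathcal I=0$, and so $G_F^+$ is non-sos.
\end{thm}
\begin{proof}
A point of $M_+$ is a unit bivector with $X\wedge X=0$. It is therefore decomposable, and equals $e_1\wedge e_2$ for some orthonormal basis $e_1,\dots,e_5$ of $\R^5$ or $\mathbb{C}^5$. Write $e_{ij}=e_i\wedge e_j$. If $i,j,r,s$ are distinct and $X=\cos\theta\,e_{ij}+\sin\theta\,e_{rs}$, then $F(X)=1-2\sin^22\theta=\cos4\theta$. So $(e_{ij},e_{rs})$ is a normal pair, and for $q\in\mathcal I$ Lemma \ref{sign} gives
\[
q(e_{12})=-q(e_{34})=q(e_{15})=-q(e_{23})=q(e_{45})=-q(e_{12}).
\]
Thus $q$ vanishes on $M_+$, and $q=0$.
\end{proof}

\section{On the OT-FKM type with $g=4$}\label{sec-FKM}

Let $F$ be given by \eqref{FKM}, and put
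\[
p_\alpha(x):=\langle P_\alpha x,x\rangle,\qquad G:=\tfrac12G_F^+=|x|^4-\sum_{\alpha=0}^mp_\alpha^2.
\]
Then $M_+$ is the set of unit vectors at which all $p_\alpha$ vanish, and $G=1$ on $M_+$. The Clifford relations give
\begin{equation}\label{orth}
\langle P_\alpha x,P_\beta x\rangle=\delta_{\alpha\beta}|x|^2.
\end{equation}

We recall the following from \cite[Section 3]{FKM}. A Clifford system $P_0,\dots,P_m$ on $\R^{2l}$ exists exactly when $\delta(m)$ divides $l$, where $\delta(1),\dots,\delta(8)$ are $1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$. If $4$ does not divide $m$, the pair $(m,l)$ determines $F$ up to congruence. For $(m,l)=(4,8)$ there are two classes, $(4,3)^D$ and $(4,3)^I$.

As $l\geq m+2$, the conditions $m\geq3$ and $l\leq8$ force $l=8$ and $m\leq6$. So the OT-FKM part of Theorem \ref{main}(2) takes the following form.

\begin{thm}\label{thm-FKM}
If $m\leq2$, then $G$ is sos. If $m\geq3$, then $G$ is sos if and only if $l=8$ and $F$ is not of class $(4,3)^D$.
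\end{thm}

\subsection{The sos cases}\label{subsec-sos}
Write $x=u+v$ with $P_0u=u$ and $P_0v=-v$. Each $P_\alpha$ with $\alpha\geq1$ exchanges the two eigenspaces of $P_0$, so
\begin{equation}\label{bessel}
G=4\Big(|u|^2|v|^2-\sum_{\alpha=1}^m\langle P_\alpha u,v\rangle^2\Big).
\end{equation}
For $m=1$, Lagrange's identity gives $G=4|P_1u\wedge v|^2$. For $m=2$, the operator $J=P_2P_1$ is an orthogonal complex structure with $P_2u=JP_1u$, and the same formula holds with the complex exterior product.

Next take a Clifford system $P_0,\dots,P_8$ on $\R^{16}$. For a unit vector $u$ with $P_0u=u$, the vectors $P_1u,\dots,P_8u$ form an orthonormal basis of the $(-1)$-eigenspace, by \eqref{orth}. Hence \eqref{bessel} vanishes identically for this system, and
\[
|x|^4-\sum_{\alpha=0}^mp_\alpha^2=\sum_{\alpha=m+1}^8p_\alpha^2\qquad(3\leq m\leq6).
\]
The subsystem $P_0,\dots,P_4$ is indefinite, since its product anticommutes with $P_5$. This covers $(3,4)$, $(4,3)^I$, $(5,2)$ and $(6,1)$.

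\subsection{The definite case}
Let $y\in M_+$. Then $p_\beta(P_\alpha y)=\pm p_\beta(y)=0$, so $P_\alpha y\in M_+$. Also $P_\alpha y\perp y$, and \eqref{orth} gives
\[
p_\beta(\cos\theta\,y+\sin\theta\,P_\alpha y)=\delta_{\alpha\beta}\sin2\theta.
\]
Thus $(y,P_\alpha y)$ is a normal pair. For every Clifford system, Lemma \ref{sign} now reads
\begin{equation}\label{flip}
q(P_\alpha y)=-q(y)\qquad(q\in\mathcal I,\ y\in M_+,\ 0\leq\alpha\leq m).
\end{equation}

\begin{prop}\label{definite}
For a definite system we have $\mathcal I=0$, and so $G$ is non-sos.
\end{prop}
\begin{proof}
Let $q\in\mathcal I$ and $y\in M_+$. Since $m+1$ is odd, \eqref{flip} gives $q(y)=q(P_0\cdots P_my)=-q(y)$. So $q$ vanishes on $M_+$, and $q=0$.
\end{proof}

\subsection{The case $m\geq3$, $l>8$}
The next proposition completes the proof of Theorem \ref{thm-FKM}.

\begin{prop}\label{triangle}
If $m\geq3$ and $l>8$, then $G$ is non-sos.
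\end{prop}
\begin{proof}
Discarding $P_4,\dots,P_m$ adds squares to $G$, so we may assume $m=3$. Suppose that $G=|Q|^2$, where $Q=(q_1,\dots,q_N)$ and $q_i\in\mathcal I$. Then $Q$ maps $M_+$ to unit vectors and obeys \eqref{flip}.

The product $R=P_0P_1P_2P_3$ is a symmetric involution that anticommutes with every $P_\alpha$. Its eigenspaces $V_\pm$ are therefore orthogonal and are exchanged by every $P_\alpha$. Hence both have dimension $l$, and all their unit vectors lie in $M_+$. Choose unit vectors $u_1,u_2,u_3\in V_+$ in turn so that
\[
\langle P_\alpha u_i,P_0u_j\rangle=0\qquad(i<j,\ 0\leq\alpha\leq3).
\]
This is possible because each choice is subject to at most $8<l$ linear conditions.

Fix $i<j$, and put $u=u_i\in V_+$ and $v=P_0u_j\in V_-$. Since $p_\alpha(u+v)=2\langle P_\alpha u,v\rangle=0$, the point $y=(u+v)/\sqrt2$ lies in $M_+$. Also $Ry=(u-v)/\sqrt2$. The parallelogram law for quadratic forms and four applications of \eqref{flip} give
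\[
Q(u)+Q(v)=Q(y)+Q(Ry)=2Q(y).
\]
As $Q(u)$, $Q(v)$ and $Q(y)$ are unit vectors, this forces $Q(u)=Q(v)$. By \eqref{flip}, that means $Q(u_i)=-Q(u_j)$. Consequently
\[
Q(u_1)=-Q(u_2)=Q(u_3)=-Q(u_1),
\]
which is impossible for a unit vector.
\end{proof}

\section{On the case $g=6$}\label{sec-g6}

Let $\mathfrak k\oplus\mathfrak p$ be the split real Lie algebra of type $G_2$, realized by real $7\times7$ matrices with $\mathfrak k$ skew-symmetric and $\mathfrak p$ symmetric. Let $K\cong SO(4)$ be the connected matrix group with Lie algebra $\mathfrak k$. The compact group $G_2$ has Lie algebra $\mathfrak g_2=\mathfrak k\oplus\sqrt{-1}\,\mathfrak p$. We regard $\mathfrak p$ as a subspace of $\mathfrak g_2$ through $x\mapsto\sqrt{-1}\,x$. By \cite{DN,Miy}, the isoparametric hypersurfaces with $g=6$ are the principal orbits, under conjugation, of $K$ in the unit sphere of $\mathfrak p\cong\R^8$ and of $G_2$ in that of $\mathfrak g_2\cong\R^{14}$.

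We use the following textbook facts (see \cite{FH,Hel}).
\begin{enumerate}
\item[(a)] The space $\mathfrak p$ contains the Cartan subalgebra
\[
\mathfrak a=\{\diag(0,t_1,t_2,t_3,-t_1,-t_2,-t_3)\mid t_1+t_2+t_3=0\}.
\]
The roots are $\pm t_i$ and $t_i-t_j$ for $i\neq j$. Each root space of $\mathfrak k\oplus\mathfrak p$ is a line $\R E_\alpha$, and $E_\alpha^\top\in\R E_{-\alpha}$. If $\alpha+\beta$ is a root, then $[E_\alpha,E_\beta]$ is a nonzero multiple of $E_{\alpha+\beta}$.
\item[(b)] For both actions, every orbit meets $\mathfrak a$, and does so orthogonally. Every element of the Weyl group, and in particular every permutation of $t_1,t_2,t_3$, is induced by an element of $K$.
\item[(c)] After a unitary change of basis, $\mathfrak g_2\subset\mathfrak{so}(7)=\Lambda^2\R^7$.
\end{enumerate}

In a suitable orthonormal basis, the point $t\in\mathfrak a$ is the bivector $t_1e_1\wedge e_2+t_2e_3\wedge e_4+t_3e_5\wedge e_6$. So the invariant form \eqref{sextic} equals $|t|^6-108(t_1t_2t_3)^2$ on $\mathfrak a$. On the unit circle
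\begin{equation}\label{acircle}
t_j=\sqrt{2/3}\,\sin(\theta+2\pi j/3),\qquad j=1,2,3,
\end{equation}
its value is $1-2\sin^23\theta=\cos6\theta$. This circle meets the orbits orthogonally, and it starts on a singular orbit because $t_3=0$ at $\theta=0$. Hence the isoparametric polynomial of either family restricts to $\pm\cos6\theta$ on it. By invariance and (b), that polynomial is \eqref{sextic} up to sign. In particular $G_F^-=3|X\wedge X\wedge X|^2$ is sos.

\begin{thm}\label{thm-g6}
For both families with $g=6$ we have $\mathcal I=0$, and so $G_F^+$ is non-sos.
\end{thm}
\begin{proof}
First let $q\in\mathcal I$ be a cubic form on $\mathfrak p$. The points
\[
y_1=\tfrac1{\sqrt2}(0,1,-1),\qquad y_2=\tfrac1{\sqrt2}(-1,0,1),\qquad y_3=\tfrac1{\sqrt2}(1,-1,0)
\]
of \eqref{acircle} correspond to $\theta=4\pi/3,\ 2\pi/3,\ 0$. Each $h\in K$ carries \eqref{acircle} to a normal circle, so \eqref{circle} gives
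\[
q(hy_1)=q(hy_2)=q(hy_3)=:\varphi(h).
\]

The elements $Z_\alpha=E_\alpha-E_\alpha^\top$ span $\mathfrak k$, and $\R Z_{-\alpha}=\R Z_\alpha$. Since the root $t_i$ vanishes at $y_i$, the element $Z_{t_i}$ commutes with $y_i$. Thus the left-invariant vector fields $Z_{t_1},Z_{t_2},Z_{t_3}$ annihilate $\varphi$. For $\{i,j,k\}=\{1,2,3\}$ we have $t_i+t_j=-t_k$, so (a) gives
\[
[Z_{t_i},Z_{t_j}]=aZ_{t_k}+bZ_{t_i-t_j}\qquad\text{with }b\neq0.
\]
These three fields therefore generate $\mathfrak k$, and $\varphi$ is constant. An element $h\in K$ that exchanges $t_1$ and $t_2$ gives $\varphi(h)=q(-y_3)=-\varphi(1)$, so $\varphi=0$. By \eqref{circle}, $q$ vanishes on every plane $h\mathfrak a$, and $q=0$ by (b).

Now let $q\in\mathcal I$ be a cubic form on $\mathfrak g_2$. For each $h\in G_2$, the form $x\mapsto q(hx)$ on $\mathfrak p$ vanishes at all unit vectors with $F=-1$. It is zero by the first part. The spaces $h\mathfrak p$ cover $\mathfrak g_2$ by (b), so $q=0$.
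\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{Further remarks and an application}\label{sec-rem}

\subsection{The corrected entry in coordinates}\label{subsec-corr}
In \cite[Section 5]{GT}, the sextic on $\R^8$ is $F_1(x)=18\tr x^6-\frac54(\tr x^2)^3$, where
\[
x=\begin{pmatrix}0&Y&-Y\\ Y^\top&T&S\\ -Y^\top&-S&-T\end{pmatrix}\in\mathfrak p,\qquad |x|^2=\tfrac12\tr x^2.
\]
Here $T$ is a traceless symmetric $3\times3$ matrix, $S$ is the matrix of $w\mapsto s\times w$ for a vector $s\in\R^3$, and $Y=\sqrt2\,s^\top$. Split $\R^7$ into the vectors of the form $(c,w,w)$ and those of the form $(0,w,-w)$. In the resulting orthonormal basis,
\[
x=\begin{pmatrix}0&A^\top\\ A&0\end{pmatrix},\qquad A=\big(\,2s\ \big|\ T+S\,\big)\in\R^{3\times4}.
\]
The eigenvalues of $x$ are $0,\pm t_1,\pm t_2,\pm t_3$ with $t_1+t_2+t_3=0$, and this relation implies $\sum t_i^6=\frac14|t|^6+3(t_1t_2t_3)^2$. Therefore
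\[
|x|^6+F_1(x)=108(t_1t_2t_3)^2=108\det(AA^\top).
\]
Thus $F_1=-F$ in our normalization. By the Cauchy-Binet formula, $\det(AA^\top)$ is the sum of the squares of the four maximal minors of $A$. In particular, the nonzero cubic $\det(T+S)$ vanishes on the focal submanifold $F_1=-1$, contrary to \cite[Theorem 5.2]{GT}. The calculation in that proof is carried out for one focal submanifold, and the other is treated by analogy. The two are not congruent, and they behave differently here.

\subsection{Solomon's question}
Call a subset of the sphere \emph{quadratic} if it is the set of common zeros in the sphere of a family of real quadratic forms. For $g=4$, $M_+$ is always quadratic, and Solomon \cite{So} asked when $M_-$ is quadratic as well. It is suggested in \cite[Subsection 6.4]{GT} that this happens only when $G_F^+$ is sos. In fact there is one more infinite family.

\begin{thm}\label{thm-solomon}
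Let $g=4$. Then $M_-$ is quadratic if and only if $G_F^+$ is sos or $F$ is of OT-FKM type with $m=3$.
\end{thm}
\begin{proof}
If $G_F^+$ is sos, its summands cut out $M_-$. The polynomials \eqref{exc} are covered by Theorem \ref{thm-exc}. By Theorem \ref{thm-FKM}, two cases of OT-FKM type remain.

Suppose $m=3$, and let $R$ and $V_+$ be as in Proposition \ref{triangle}. The operators $P_0P_1$, $P_0P_2$, $P_0P_3$ are orthogonal complex structures on $V_+$, and their product is $-R$, which is $-I$ there. So we may identify $V_+$ isometrically with $\mathbb{H}^{l/4}$ in such a way that they act as left multiplication by $\mathbf i,\mathbf j,\mathbf k$. For $u,v\in V_+$,
\[
G(u+P_0v)=(|u|^2+|v|^2)^2-4\sum_{\mu\in\{1,\mathbf i,\mathbf j,\mathbf k\}}\langle\mu u,v\rangle^2.
\]
By Bessel's inequality, this vanishes exactly when $v=\lambda u$ for a unit quaternion $\lambda$. In terms of the quaternionic coordinates of $u$ and $v$, that condition is equivalent to the quadratic equations $\bar u_ru_s=\bar v_rv_s$ for all $r,s$. Hence $M_-$ is quadratic.

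Suppose $m\geq4$ and $G$ is non-sos, so that $l>8$ or $F$ is of class $(4,3)^D$. In both cases the symmetric involution $P_0\cdots P_4$ has an eigenspace $W$ with $\dim W>8$. This involution anticommutes with $P_\alpha$ for $\alpha\geq5$, so those $p_\alpha$ vanish on $W$. It commutes with $P_0,\dots,P_4$, which therefore form a Clifford system on $W$, and both eigenspaces of $P_0|_W$ have dimension greater than $4$. Choose unit vectors $u,v\in W$ with $P_0u=u$, $P_0v=-v$ and $v\perp P_1u,\dots,P_4u$. Then $y=(u+v)/\sqrt2$ lies in $M_+$, and \eqref{flip} gives
\[
q(y)=q(P_0\cdots P_4y)=-q(y)\qquad(q\in\mathcal I).
\]
So every quadratic form that vanishes on $M_-$ also vanishes at $y\notin M_-$, and $M_-$ is not quadratic.
\end{proof}

\end{document}
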